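\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[linktocpage]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\def\conn{\mathbin{\#}}
\def\esum{\mathbin{\natural}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{prob}{Problem}
\newtheorem*{ack}{Acknowledgements}

\title{On infinite end sums of exotic $\R^4$'s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that infinite end sums of the classical large exotic $\R^4$'s realize a continuum of compact equivalence classes, settling a case left open by Gompf, and that no compact piece generates the universal $\R^4$. The proof extends Taubes' theorem on periodic ends to ends that branch like a tree.
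\end{abstract}
\maketitle

\section{Introduction}
Gompf's work on group actions~\cite{gompf:actions} leaves open a basic problem about infinite end sums. An {\em $\R^4$-homeomorph} is an oriented smooth manifold $R$ homeomorphic to $\R^4$. We write $-R$ for its mirror image, and take embeddings to be smooth and orientation preserving. One writes $R\leq R'$ if every compact submanifold of $R$ embeds in $R'$, and calls the two {\em compactly equivalent} if $R\leq R'\leq R$. A homeomorphism with $\R^4$ determines a {\em radial family} $R_t\subset R$, consisting of the open balls of radius $t$.

Say that $R$ has a {\em definite end beyond radius $r$} if $R-\cl(R_r)$ is also a neighborhood of the unique end of a smooth simply connected $4$-manifold $Q$ whose intersection form is negative definite and not diagonalizable. In that case Taubes' theorem~\cite{taubes:periodic} implies that, for each finite $n\geq1$, the $n$-fold end sums $\natural_nR_t$ with $t>r$ are pairwise compactly inequivalent. For $n=\infty$, Gompf remarks after~\cite[Lemma 3.2]{gompf:actions} that ``there is no apparent way to distinguish compact equivalence classes''. Earlier, Bi\v zaca and Etnyre~\cite{bizaca-etnyre} had formed an infinite end sum using both orientations, and guessed that it is not the universal $\R^4$ of Freedman and Taylor~\cite{freedman-taylor}. We put these two points in the form of a problem.

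\begin{prob}[after Gompf and Bi\v zaca--Etnyre]
Do the manifolds $\natural_\infty R_t$, $t>r$, lie in distinct compact equivalence classes? Can a sum $\natural_\infty(R_t\esum -R_t)$ be the universal $\R^4$?
\end{prob}

The existing methods do not decide this. Taylor's invariant~\cite{taylor} is infinite on all of Gompf's sums. The techniques of~\cite{demichelis-freedman,eli-hom-lidman,gompf:actions} based on small exotic $\R^4$'s distinguish diffeomorphism types inside a single compact equivalence class.

We will show that the answers are yes and no, respectively. The model is Ruberman's obstruction to superslicing~\cite{ruberman:superslice}. There, a hypothetical smooth object yields a simply connected cobordism, and infinitely many copies of it, attached to a non-standard definite manifold, contradict Taubes' theorem. Our cobordism has one incoming end and many outgoing ones. Its copies therefore assemble into a tree, and most of the work goes into proving diagonalization in that setting. Throughout, the zero form counts as negative definite.

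\begin{theorem}\label{T:main}
Suppose that $R$ has a definite end beyond radius $r$, and that $r<s<t$. Then $R_t$ does not embed in $Z\conn R_s\conn\cdots\conn R_s$, for any finite number of summands and any closed, smooth, simply connected, negative definite $Z$. Consequently $\natural_\infty R_s\leq\natural_\infty R_t$, but $\natural_\infty R_t\not\leq\natural_\infty R_s$.
\end{theorem}

The mirror image of Gompf's $R_L$ satisfies the hypothesis, and it can be chosen to embed in $\CP^2$; see~\cite[\S3]{gompf:actions}. For each $t$, Gompf finds uncountably many diffeomorphism types in the class of the corresponding infinite sum. So the ``doubly uncountable'' conclusion of his Lemma 3.2(a), proved there for $0<n<\infty$, also holds for $n=\infty$.

We use the following properties of end sums of $\R^4$-homeomorphs~\cite{gompf:infinite,gompf:actions}. Countable sums are independent of order and grouping, have $\R^4$ as the identity, and preserve $\leq$. A compact subset of a sum lies in a boundary sum of compact pieces of finitely many summands, and so it embeds in the connected sum of those summands.

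Here are the manifolds to which we extend Taubes' theorem. Fix a smooth oriented manifold $N$, the {\em neck}, with a homeomorphism to $S^3\times(0,1)$. Let $Z_0$ and $Z$ be closed simply connected topological $4$-manifolds, and let $n\geq 1$. Suppose that $V_0$ is a smoothing of $Z_0$ minus a point, and $V$ a smoothing of $Z$ minus $n+1$ points. Suppose also that their ends have disjoint neighborhoods identified, as smooth oriented manifolds, with $N$. Call an end {\em outgoing} if the second coordinate tends to $1$ there, and {\em incoming} if it tends to $0$. We require the end of $V_0$ to be outgoing, and exactly one end of $V$ to be incoming.

Starting with $V_0$, identify each free outgoing neck with the incoming neck of a new copy of $V$, and repeat forever. We call the resulting smooth manifold $X$ {\em tree-like}. It is covered by open sets $V_v$, indexed by the vertices of a tree with root $0$, which overlap in necks $N_\epsilon$ indexed by the edges. Write $Z_v=Z$ for $v\neq0$. Then $X$ is simply connected, and $H_2(X)=\bigoplus_vH_2(Z_v)$.

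\begin{theorem}\label{T:tree}
If $X$ is tree-like and both $Z_0$ and $Z$ are negative definite, then the intersection form of $Z_0$ is diagonalizable.
\end{theorem}

When $n=1$ the end is periodic, as in~\cite{taubes:periodic}. When $n>1$ there is a Cantor set of ends, and the Fourier--Laplace transform used there is not available. We replace it by direct estimates.

Choose a closed connected smooth hypersurface $Y\subset N$ separating the two ends. Choose compact connected smooth domains $N'$ and $N''$ with $Y\subset\inter N'$ and $N'\subset S^3\times[a,b]\subset\inter N''$. The copies $Y_\epsilon$ of $Y$ cut $X$ into compact connected pieces $B_v\subset V_v$. Let $B'_v$ be the union of $B_v$ with thin bicollars of its boundary components. Let $B''_v\subset V_v$ be a compact domain whose interior contains $B'_v$ and null-homotopies of all loops in $B'_v$.

Make the same choices for all $v\neq0$, and give $X$ a metric that is the same on all these $B_v$. Then $X$ is complete, with bounded geometry, and the domains just chosen fall into finitely many isometry types. Hence the constants $C$ below do not depend on $v$ or $\epsilon$. Let $|v|$ be the distance from $v$ to the root, and set $X_j=\bigcup_{|v|\geq j}B_v$. Unlabelled norms are $L^2$ norms.

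We begin with the linear theory.

\begin{lemma}\label{L:forms}
Let $\omega$ be a smooth $2$-form on $X$ with $\omega,d\omega\in L^2$. Then
$$
\int_X\omega\wedge\omega\leq C\|\omega\|\,\|d\omega\|.
$$
If $\omega$ is closed, with class $c_v$ in $H^2(V_v;\R)=H^2(Z_v;\R)$, then $\int_X\omega\wedge\omega=\sum_vc_v^2$.
\end{lemma}

\begin{proof}
Hodge theory on $N''_\epsilon$ writes $\omega$ as the orthogonal sum of a closed form and a form $\sigma_\epsilon$ with $\|\sigma_\epsilon\|\leq C\|d\omega\|_{L^2(N''_\epsilon)}$. Since $H^2(S^3\times[a,b])=0$, the closed part equals $d\alpha_\epsilon$ on $N'_\epsilon$, with $\|\alpha_\epsilon\|\leq C\|\omega\|_{L^2(N''_\epsilon)}$. Fix a cutoff function $\chi$ supported in $\inter N'$ and equal to $1$ near $Y$. Put
$$
\alpha=\sum_\epsilon\chi\alpha_\epsilon,\qquad \sigma=\sum_\epsilon\chi\sigma_\epsilon,\qquad \eta=\omega-d\alpha-\sigma.
$$
On $N'_\epsilon$ we have $\eta=(1-\chi)\omega-d\chi\wedge\alpha_\epsilon$ and $d\eta=(1-\chi)d\omega-d\chi\wedge\sigma_\epsilon$. Thus $\eta$ vanishes near every $Y_\epsilon$, and
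$$
\|\alpha\|+\|d\alpha\|+\|\eta\|\leq C\|\omega\|,\qquad \|\sigma\|+\|d\eta\|\leq C\|d\omega\|.
$$
Completeness allows us to integrate by parts, giving
$$
\Big|\int\omega\wedge\omega-\int\eta\wedge\eta\Big|=\Big|\int(\omega+\eta)\wedge(d\alpha+\sigma)\Big|\leq C\|\omega\|\,\|d\omega\|.
$$

Now $\eta=\sum\eta_v$, with $\eta_v$ supported in $\inter B_v$. Hodge theory with relative boundary conditions gives an orthogonal splitting $\eta_v=\zeta_v+\zeta'_v$. Here $\zeta_v$ is closed and pulls back to zero on $\partial B_v$, and $\|\zeta'_v\|\leq C\|d\eta_v\|$. As $B_v$ lies in the negative definite manifold $Z_v$, we have $\int\zeta_v\wedge\zeta_v\leq0$. So $\int\eta_v\wedge\eta_v\leq C\|\eta_v\|\,\|d\eta_v\|$, and summing over $v$ proves the inequality.

If $\omega$ is closed, then $\sigma=0$, each $\eta_v$ is closed, and $\int\omega\wedge\omega=\sum\int\eta_v\wedge\eta_v$. Any $2$-cycle in $V_v$ can be pushed along the topological necks into $B_v$. Hence the compactly supported form $\eta_v$ represents $c_v$ on $V_v$, and $\int\eta_v\wedge\eta_v=c_v^2$.
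\end{proof}

Let $\tau$ be a smooth function equal to $|v|$ on $B_v$ away from the bicollars, and interpolating in a fixed way across each of them. Let $L^2_{k,\delta}$ have the norm $\|e^{\delta\tau}a\|_{L^2_k}$. In degree zero we impose no condition on the values at infinity, and use
$$
\Omega^0=\{\xi\in L^2_{4,\mathrm{loc}}: d\xi\in L^2_{3,\delta}\},\qquad \|\xi\|_{\Omega^0}^2=\|\xi\|^2_{L^2(B_0)}+\|d\xi\|^2_{L^2_{3,\delta}}.
$$

\begin{corollary}\label{C:linear}
For all small $\delta>0$, the complex
$$
\Omega^0\xrightarrow{\ d\ }L^2_{3,\delta}(\Lambda^1)\xrightarrow{\ d^+\ }L^2_{2,\delta}(\Lambda^+)
$$
has cohomology $\R$, $0$, $0$.
\end{corollary}

\begin{proof}
For compactly supported self-dual $\omega$, Lemma~\ref{L:forms} says that $\|\omega\|\leq C\|d^*\omega\|$. The Weitzenb\"ock formula improves the left side to $\|\omega\|_{L^2_1}$. By the Lax--Milgram theorem and elliptic regularity, $d^+d^*\colon L^2_4\to L^2_2$ is invertible on self-dual forms, so $d^+\colon L^2_3\to L^2_2$ is onto. Conjugation by $e^{\delta\tau}$ changes $d^+$ by an operator of norm $O(\delta)$, and surjectivity is an open condition.

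If $d^+a=0$, then $\|da\|^2=-\int da\wedge da=0$. Since $X$ is simply connected, $a=d\xi$, and $\xi\in\Omega^0$ by definition. Finally, the kernel of $d$ consists of the constants.
\end{proof}

Next we control anti-self-dual (ASD) connections at infinity. This is where simple connectivity of the pieces is essential. The following lemma is a variant of the patching results in~\cite[\S4.4]{donaldson-kronheimer}.

\begin{lemma}\label{L:gauge}
Let $K\subset\inter K'$ be compact domains in a Riemannian $4$-manifold, with $K$ connected and $\pi_1(K)\to\pi_1(\inter K')$ trivial. Let $A$ be an ASD $SU(2)$ connection over $K'$ for which $f=\|F_A\|_{L^2(K')}$ is sufficiently small. Then in some trivialization over $K$, the connection form satisfies $\|a\|_{C^k}\leq C_kf$ for every $k$.
\end{lemma}

\begin{proof}
Cover $K$ by finitely many small convex balls. By Uhlenbeck's theorem~\cite[\S2.3]{donaldson-kronheimer}, we have $|F_A|=O(f)$ on compact subsets of $\inter K'$, and each ball has a trivialization with connection form $O(f)$ in $C^k$. The transition functions then have derivatives $O(f)$, so each is within $O(f)$ of a constant.

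After rotating the trivializations by constants, we may assume that the transition functions along a maximal tree in the nerve are $1+O(f)$. Each remaining one agrees up to $O(f)$ with the holonomy around a fixed loop. That loop bounds a fixed singular disk in $\inter K'$, so the holonomy is $1+O(f)$. Now regard the trivializations as unit sections of the $\CC^2$ bundle. They agree up to $O(f)$ on the overlaps, so we can add them with a partition of unity and normalize.
\end{proof}

Fix $e\in H^2(Z_0;\Z)$, regarded as a class on $X$ that vanishes on the other $V_v$. Let $L$ be the line bundle with $c_1(L)=e$, and let $E$ be the $SO(3)$ bundle $\R\oplus L$. It is trivial over $\bigcup_{v\neq0}V_v$, so connections lift to $SU(2)$ there. Define the energy of $A$ on a subset $S$ by
$$
\cE(A;S)=\frac1{2\pi^2}\int_S|F_A|^2,\qquad |\xi|^2=-\tr\xi^2\ \text{ on }\mathfrak{su}(2).
$$
On a closed manifold an ASD connection has energy $-p_1$, which is $4c_2$ for an $SU(2)$ bundle.

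\begin{lemma}\label{L:decay}
There are $\varepsilon,\mu>0$ with the following property. If $\ell\geq1$ and $A$ is an ASD connection on $E$ with $\cE(A;X_\ell)<\varepsilon$, then in some trivialization over $X_{\ell+2}$ we have $\|a\|_{L^2_{k,\mu}}\leq C_{k,\ell}$ for every $k$. The constants do not depend on $A$.
\end{lemma}

\begin{proof}
Take $\varepsilon<2$ small enough for Lemma~\ref{L:gauge} to apply to the pairs $N'_\epsilon\subset N''_\epsilon$ and $B'_v\subset B''_v$ lying in $X_\ell$. Write $\cE_j=\cE(A;X_j)$, and let $j>\ell$. The lemma trivializes the bundle near each component $Y_\epsilon$ of $\partial X_j$, with Chern--Simons integral at most $C\cE(A;N''_\epsilon)$ in absolute value. These necks are disjoint and lie in the pieces with $|v|=j-1$ or $j$. So their Chern--Simons integrals total at most $C(\cE_{j-1}-\cE_{j+1})$, however many there are.

Apply the Chern--Weil formula to the compact region between $\partial X_j$ and $\partial X_{j'}$, and let $j'\to\infty$. We find that $\cE_j$ is within $C(\cE_{j-1}-\cE_{j+1})$ of $4\Z$. Since $\cE_j<2$,
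$$
\cE_{j+1}\leq\cE_j\leq C(\cE_{j-1}-\cE_{j+1}).
$$
Therefore $\cE_{j+1}\leq\frac{C}{C+1}\cE_{j-1}$, and $\cE_j\leq C_\ell e^{-3\mu j}$ for a fixed $\mu>0$.

For $|v|>\ell$, trivialize over $B'_v$ with connection form $O(f_v)$, where $f_v=\|F_A\|_{L^2(B''_v)}$. For adjacent $v$ and $w$ the overlap is connected, so the transition function is within $O(f_v+f_w)$ of a constant. A tree has no cycles, so by working outward we can rotate the trivializations to make all these constants $1$. Patching as in Lemma~\ref{L:gauge} gives
$$
\sum_{|v|=j}\|a\|^2_{L^2_k(B_v)}\leq C_k\cE_{j-2}\qquad(j\geq\ell+2).
$$
Multiply by $e^{2\mu j}$ and sum over $j$.
\end{proof}

Fix $\delta<\mu$ as in Corollary~\ref{C:linear}. Let $M_k$ be the space of gauge equivalence classes of ASD connections on $E$ with total energy $k<\infty$, topologized by smooth convergence on compact sets. Given such an $A$, Lemma~\ref{L:decay} provides a connection $A_0$, trivial outside a compact set, with $A-A_0\in L^2_{3,\delta}$. Let $\cC(X,E)$ be the complex of Corollary~\ref{C:linear} with coefficients in $\operatorname{ad}E\cong E$, norms defined using $A_0$, and differentials $d_A$ and $d_A^+$. Write $H^i_A$ for its cohomology, and $\Gamma_A$ for the stabilizer of $A$.

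\begin{lemma}\label{L:moduli}
Let $[A]\in M_k$.
\begin{enumerate}
\item The energy $k$ is an integer, the $H^i_A$ are finite dimensional, and
$$\dim H^1_A-\dim H^0_A-\dim H^2_A=2k-3.$$
\item A neighborhood of $[A]$ in $M_k$ has the Kuranishi model $\psi^{-1}(0)/\Gamma_A$, where $\psi$ is a smooth equivariant map from a ball in $H^1_A$ to $H^2_A$.
\item After a small change of metric in a ball of $V_0$ away from the neck, $H^2_A=0$ for all irreducible ASD connections of finite energy.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Poincar\'e inequality, the averages of $|\xi|$ over adjacent pieces $B_v$ and $B_w$ differ by at most $Ce^{-\delta|v|}\|\xi\|_{\Omega^0}$. Summing along the path from the root shows that
\begin{equation}\label{E:bounded}
\sup_v\|\xi\|_{L^2_4(B_v)}\leq C\|\xi\|_{\Omega^0}.
\end{equation}
So multiplication $\Omega^0\times L^2_{3,\delta}\to L^2_{3,\delta}$ is continuous, as is $L^2_{3,\delta}\times L^2_{3,\delta}\to L^2_{3,\delta}$. Approximating $A-A_0$ by compactly supported forms, we see that replacing $A$ by $A_0$ changes the differentials by compact operators.

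(1) We use excision in the language of Fredholm complexes (compare~\cite{segal}). Consider a sequence $H_0\to H_1\to H_2$ of Hilbert spaces whose differential $d$ has compact square. Call it Fredholm if $dh+hd=1$ modulo compact operators, for some bounded $h$ of degree $-1$. Then $(d+h)^2=1+h^2$ modulo compact operators, with $h^2$ nilpotent. So $d+h\colon H_1\to H_0\oplus H_2$ is a Fredholm operator, and its index is independent of $h$ because the possible $h$ form a convex set. The Fredholm property and the index are unchanged by isomorphisms and compact perturbations. A direct sum is Fredholm exactly when its summands are, and the index is additive. A genuine complex is Fredholm exactly when its cohomology is finite dimensional, and then the index is $\dim H^1-\dim H^0-\dim H^2$.

Choose a compact domain $W\subset X$ whose interior contains the compact set outside which $A_0$ is trivialized. Let $D$ be the double of $W$, with a metric extending that of $W$. Extend $(E,A_0)|_W$ trivially to a bundle with connection $E_D$ on $D$. The Chern--Weil integrands of $A$ and $A_0$ differ by the differential of an integrable form, so $k=-p_1(E_D)\in\Z$.

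Let $\theta$ be a smooth function supported in $\inter W$ and equal to $\pi/2$ near the set where $A_0$ is not trivialized. The map
$$
(u,w)\longmapsto(u\cos\theta-w\sin\theta,\ u\sin\theta+w\cos\theta)
$$
is an isomorphism
$$
\cC(X,E)\oplus\cC(D,\R^3)\longrightarrow\cC(X,\R^3)\oplus\cC(D,E_D)
$$
in each degree. It commutes with the differentials defined by $A_0$ and the trivial connection, up to terms of order zero involving $d\theta$, and these are compact. The two sequences on $D$ are elliptic, and $\cC(X,\R^3)$ is Fredholm of index $-3$ by Corollary~\ref{C:linear}. So $\cC(X,E)$ is Fredholm, and the index theorem on $D$ gives
$$
\ind\cC(X,E)=-3+\ind\cC(D,E_D)-\ind\cC(D,\R^3)=-3-2p_1(E_D).
$$

(2) Let $\cA=A_0+L^2_{3,\delta}$, and let $\cG$ consist of the $L^2_{4,\mathrm{loc}}$ automorphisms $g$ of $E$ with $\nabla_{A_0}g\in L^2_{3,\delta}$. By~\eqref{E:bounded}, $\cG$ is a Hilbert Lie group with Lie algebra $\Omega^0(E)$, acting smoothly on $\cA$. If an automorphism $g$ takes $A_0+a$ to $A_0+a'$, then $\nabla_{A_0}g=ga-a'g$. Bootstrapping bounds $g$ in $L^2_4(B_v)$ uniformly in $v$, and it follows that $g\in\cG$.

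The same equation shows that the action is proper. Indeed, if $a_i$ and $a'_i$ converge, then a subsequence of the $g_i$ converges locally, and the tails of $\nabla_{A_0}g_i$ are uniformly small. Since $d_A$ has closed range by (1), the slice theorem and the implicit function theorem apply as in~\cite[\S4.2]{donaldson-kronheimer}. They give the stated model for the set of ASD classes in $\cA/\cG$. All these classes have energy $k$, and by elliptic regularity they inject continuously into $M_k$.

To compare the topologies, suppose that $A_i\to A$ smoothly on compact sets, and that all have energy $k$. Choose $\ell$ with $\cE(A;X_\ell)<\varepsilon$. The total energies agree, so the same bound holds for $A_i$ when $i$ is large. Let $s_i$ be the trivializations given by Lemma~\ref{L:decay}. After passing to a subsequence, they converge locally to a trivialization $s$. Because $\delta<\mu$, the connection forms then converge in $L^2_{3,\delta}(X_{\ell+2})$. The automorphisms $ss_i^{-1}$ tend locally to the identity, so they can be cut off near $\partial X_{\ell+2}$ and extended over $X$ by the identity. They carry $A_i$ to a sequence converging to $A$ in $\cA$, as required.

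(3) The same $\delta$ works for all metrics close to the given one and equal to it outside the ball. Up to isomorphism there are only countably many bundles trivialized outside a compact set, and hence countably many spaces $\cA$. By the Sard--Smale theorem, it suffices to show that at an irreducible $A$, variations of the metric in the ball span $H^2_A$.

This is the argument of Freed and Uhlenbeck~\cite{freed-uhlenbeck}, which is local. A non-zero functional on $H^2_A$ annihilating those variations is a self-dual form $\varphi$ with $d_A\varphi=0$, such that $\varphi$ and $F_A$ have orthogonal images in $E$ at each point of the ball. By unique continuation neither vanishes on an open set, so one of them has rank one on some open set. This makes $A$ locally reducible there~\cite[\S4.3]{donaldson-kronheimer}. But an ASD connection on a simply connected manifold that is reducible on a ball is reducible~\cite[Lemma 4.3.21]{donaldson-kronheimer}.
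\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tree}]
Suppose that the form is not diagonalizable. After splitting off all vectors of square $-1$ from $H^2(Z_0)$, we are left with a non-zero orthogonal summand $\Lambda$. Choose a non-zero $e\in\Lambda$ with $m=-e^2$ as small as possible. Then $m\geq2$ and $e$ is primitive. Use this class to define $E$, and choose the metric as in Lemma~\ref{L:moduli}(3).

We first find the reducibles of energy at most $m$. Since $X$ is simply connected, a reducible connection preserves a splitting $E=\R\oplus L'$, where $c=c_1(L')$ is congruent to $e$ modulo $2$. This includes the case of a flat connection. By Lemma~\ref{L:forms}, the energy is $-\sum c_v^2$. The component of $c$ in $\Lambda$ is non-zero, so energy at most $m$ forces $c\in\Lambda$ and $c^2=-m$. The vectors $(e\pm c)/2$ lie in $\Lambda$ and their squares add up to $-m$. One of them must vanish, so $c=\pm e$.

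Corollary~\ref{C:linear} provides an ASD connection of finite energy on $L$. The curvatures of two such differ by an exact ASD form in $L^2$, which vanishes by Lemma~\ref{L:forms}, and so the two are gauge equivalent. Thus $M_m$ contains exactly one reducible, and is otherwise a manifold of dimension $2m-3$. For $k<m$, the space $M_k$ has no reducibles and is a manifold of dimension $2k-3$.

At the reducible, the deformation complex is the sum of the complex in Corollary~\ref{C:linear} and a complex with coefficients in $L$. So the local model is a map $\psi$ from a ball in $\CC^{m-1+h}$ to $\CC^h$, for some $h\geq0$, with $\Gamma_A=S^1$ acting by scalars. It is a submersion at its zeros other than the origin. Remove the open neighborhood of the reducible given by a small ball of generic radius. What remains of $M_m$ is a manifold $M'$ with boundary $P\subset\CP^{m-2+h}$. Here $P$ is the transverse zero set of a section of the sum of $h$ copies of the hyperplane bundle.

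Now we cut $M'$ down to dimension one. Choose connected surfaces $\Sigma_1,\dots,\Sigma_{m-2}\subset V_0$ with $\langle e,\Sigma_j\rangle=2$, and closed tubular neighborhoods $\nu_j$, no three of which meet. Over $\nu_j$ we have $L=\lambda^2$ with $\lambda$ of degree one, so $E$ lifts to the $SU(2)$ bundle $\lambda\oplus\lambda^{-1}$. Automorphisms of $E$ over $X$, or over $X$ minus a finite set, lift to $SU(2)$ by simple connectivity. Irreducible ASD connections stay irreducible on $\nu_j$, by the unique continuation result quoted above.

The determinant of the coupled Dirac operator on $\Sigma_j$ is a line bundle over the space of irreducible $SU(2)$ connections on $\nu_j$ modulo gauge. As in~\cite[\S5.2]{donaldson-kronheimer}, choose sections of these bundles whose zero sets $D_j$, and all their intersections, are transverse to $P$ and to the irreducible parts of the $M_k$. Then
$$
\cN=M'\cap D_1\cap\dots\cap D_{m-2}
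$$
is a $1$-manifold.

To count its boundary points, note that the Dirac operator coupled to $\lambda^{\pm1}$ has index $\pm1$. Hence, at the reducible, $\operatorname{diag}(z,z^{-1})$ acts on the determinant line by $z^{\pm2}$, while it acts on $L$ by $z^2$. Each determinant bundle therefore restricts on $P$ to the hyperplane bundle or its dual. If $x$ generates $H^2(\CP^{m-2+h};\Z/2)$, then
$$
\#\partial\cN\equiv\langle x^{h}x^{m-2},[\CP^{m-2+h}]\rangle=1\pmod 2.
$$

We reach a contradiction by showing that $\cN$ is compact. By Uhlenbeck's compactness and removable singularity theorems~\cite[\S4.4]{donaldson-kronheimer}, any sequence in $\cN$ has a subsequence converging modulo gauge, on compact sets away from $b\geq0$ bubble points, to an ASD connection $A$ of energy $k\leq m-4b$. The limiting bundle has the same $w_2$ as $E$, and so is isomorphic to $E$ because $X$ is open.

Suppose that $k<m$. Then $A$ is irreducible, and it lies in every $D_j$ for which $\nu_j$ contains no bubble point. There are at least $m-2-2b$ such $j$. So $[A]$ lies in a manifold of dimension at most
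$$
2k-3-2(m-2-2b)=1-2(m-k)+4b.
$$
If $b>0$, this is at most $1-4b$. If $b=0$, it is at most $-1$, since $k$ is an integer. Both cases are impossible. Hence $k=m$ and $b=0$, so the subsequence converges in $M_m$, and its limit lies in the closed subset $\cN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $W_s=Z\conn R_s\conn\cdots\conn R_s$, where we may assume that there are $n\geq1$ copies of $R_s$. Enlarging each of them to $R_t$ gives a manifold $W_t$ in which $W_s$ has compact closure. Suppose that $i\colon R_t\to W_s$ is an embedding, and put
$$
N=R_t-\cl(R_s),\qquad V_0=Q-(R-R_t),\qquad V=W_t-i(\cl(R_s)).
$$
Then $V_0$ is homeomorphic to $Q$ and has $N$ as an outgoing neck. Its one-point compactification $Z_0$ is a simply connected topological manifold with the intersection form of $Q$.

The manifold $V$ is homeomorphic to $Z$ minus $n+1$ points. It has the incoming neck $i(N)$, which lies in $W_s$, and $n$ outgoing necks, which make up $W_t-\cl(W_s)$. These necks are disjoint copies of $N$. So $V_0$ and copies of $V$ assemble into a tree-like manifold that violates Theorem~\ref{T:tree}.

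For the last statement, the inclusion $R_s\subset R_t$ gives $\natural_\infty R_s\leq\natural_\infty R_t$. If $R_t\leq\natural_\infty R_s$, then for $s<u<t$ the relatively compact subset $R_u$ would embed in a finite connected sum of copies of $R_s$. We have just excluded this. So $R_t\not\leq\natural_\infty R_s$, and hence $\natural_\infty R_t\not\leq\natural_\infty R_s$.
\end{proof}

Allowing the summand $Z$ lets us vary the two orientations independently, as Gompf did for finite sums~\cite{gompf:infinite}.

\begin{corollary}\label{C:plane}
Suppose in addition that $R$ embeds in $\CP^2$, and for $s,t>r$ set $I_{s,t}=\natural_\infty(R_s\esum-R_t)$. Then $I_{s,t}\esum I_{s,t}\cong I_{s,t}$, and $I_{s,t}\leq I_{s',t'}$ if and only if $s\leq s'$ and $t\leq t'$.
\end{corollary}

\begin{proof}
Only the necessity of the inequalities needs an argument. Every compact subset of $I_{s',t'}$ embeds in a connected sum of copies of $R_{s'}$ and $-\CP^2$. By Theorem~\ref{T:main}, $R_s\leq I_{s',t'}$ then implies $s\leq s'$. Reversing orientations gives $t\leq t'$.
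\end{proof}

Theorem~\ref{T:main} also yields a real-valued invariant of all $\R^4$-homeomorphs, and this answers the second question. Freedman and Taylor~\cite{freedman-taylor} constructed the universal $\R^4$-homeomorph $U$, which satisfies $U\esum R\cong U$ for every $R$; in particular, every $R$ embeds in $U$. Call $R$ {\em bounded} if it embeds with compact closure in some $\R^4$-homeomorph. Members of radial families are bounded, as are their mirror images.

\begin{theorem}\label{T:rho}
There is a function $\rho$ from $\R^4$-homeomorphs onto $[0,\infty]$ such that
\begin{enumerate}
\item $R\leq R'$ implies $\rho(R)\leq\rho(R')$;
\item $\rho(\natural_iR^i)=\sup_i\rho(R^i)$ for every finite or countable family $\{R^i\}$;
\item $\rho(R)<\infty$ if $R$ is bounded, while $\rho(U)=\infty$.
\end{enumerate}
Hence $U$ is not compactly equivalent to any end sum of copies of finitely many bounded $\R^4$-homeomorphs.
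\end{theorem}

\begin{proof}
Embed in $U$ an $\R^4$-homeomorph with a definite end. Replacing a ball in its radial family by the corresponding part of $Q$ shows that $U$ itself has a definite end beyond some radius $r$. For $t>0$ let $U(t)$ be the ball of radius $r+t$ in $U$, and define
$$
\rho(R)=\inf\{t>0: R\leq\natural_\infty U(t)\},\qquad\inf\emptyset=\infty.
$$
Property (1) is immediate, and gives one inequality in (2). For the other, if every $R^i\leq\natural_\infty U(t)$, then $\natural_iR^i\leq\natural_i\,\natural_\infty U(t)\cong\natural_\infty U(t)$.

The proof of Theorem~\ref{T:main} shows that $\rho(U(t))=t$, and so $\rho(U)=\infty$. Since $\rho(\R^4)=0$, every value occurs. A bounded $R$ embeds with compact closure in $U$, hence in some $U(t)$, which proves (3). The final assertion follows from (1)--(3).
\end{proof}

The numerical values of $\rho$ depend on the radial family chosen for $U$, but whether $\rho(R)$ is finite does not. Theorem~\ref{T:rho} confirms the guess of Bi\v zaca and Etnyre when their building block $\mathcal R_1$ is replaced by any of its truncations $\mathcal R_{1,t}$, which they also consider. We do not know whether $\rho$ is finite on the untruncated $\mathcal R_1$, and so we leave that case undecided.

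\begin{ack}
Besides~\cite{ruberman:superslice}, this note borrows several ideas. Iterating a shell in a radial family goes back to Freedman and Taubes~\cite{taubes:periodic}. The use of an $SO(3)$ bundle with a single reduction is due to Fintushel and Stern~\cite{fintushel-stern:so3,fintushel-stern:definite}, and the rotation in Lemma~\ref{L:moduli} is a standard proof of excision, as in~\cite{bunke}. Kato~\cite{kato} developed gauge theory on a different class of tree-like spaces, namely Casson handles of bounded type. The expectation that the number of summands should not matter comes from the Chern--Simons invariants of homology spheres in~\cite{daemi,nozaki-sato-taniguchi}, especially the connected sum inequality of the latter paper.
\end{ack}

\end{document}
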